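\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\pom}{{\partial\Omega}}
\newcommand{\cH}{\mathcal H}
\newcommand{\bv}{\mathbf v}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bm}{\mathbf m}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\Ls}{\mathbf L^2_\sigma}
\newcommand{\Hs}{\mathbf H^1_{0,\sigma}}
\newcommand{\Cs}{\mathbf C^\infty_{c,\sigma}}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Div}{\operatorname{div}}
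\newcommand{\Per}{\operatorname{Per}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Two-phase flow with a single chemical potential]{Weak Solutions with a Single Chemical Potential to a Sharp Interface Model for Two-Phase Flow in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes--Mullins--Sekerka system for two incompressible fluids with different densities and viscosities. Abels and Poiatti constructed global varifold solutions in dimensions two and three, for contact angles in $(0,\pi/2]$. Their solutions have two chemical potentials, one driving the phases and one giving the curvature, which were not known to agree. We construct global solutions with a single potential, in every dimension $d\ge2$ and for every contact angle in $[0,\pi]$. The interface is an integral varifold, the Gibbs--Thomson law holds almost everywhere on the phase boundary, and the sharp energy inequality is satisfied. The energy of the hidden boundary can be kept below any prescribed positive continuous function of time. The same results hold for the Mullins--Sekerka flow. The main tool is a compactness theorem of Sch\"atzle type for potentials bounded in $H^1$, valid in all dimensions.
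\end{abstract}

\maketitle

\section{Introduction}

Let $\om\subset\R^d$, $d\ge2$, be a bounded domain with smooth boundary and inner unit normal $N$, filled by two immiscible viscous incompressible fluids. The first fluid occupies a set $A(t)$ with indicator $\chi(t)$. We write $\Gamma(t)=\partial A(t)\cap\om$ for the interface, $n$ for its unit normal pointing into $A(t)$, and $Hn$ for its mean curvature vector. The density and the viscosity are
\[
\rho=\rho_1\chi+\rho_2(1-\chi),\qquad \nu=\nu_1\chi+\nu_2(1-\chi).
\]
The Navier--Stokes--Mullins--Sekerka system for $\chi$, the velocity $\bv$, the pressure $\pi$ and the chemical potential $u$ reads
\begin{alignat}{2}
\partial_t\chi+\Div(\chi\bv)=\Delta u,\qquad \Div\bv&=0&\quad&\text{in }\om,\label{S1}\\
\partial_t(\rho\bv)+\Div\big(\bv\otimes(\rho\bv+\bJ)\big)-\Div(\nu D\bv)+\nabla\pi&=-\chi\nabla u&&\text{in }\om,\label{S2}\\
u&=c_0H&&\text{on }\Gamma(t),\label{S3}\\
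n\cdot N&=\cos\gamma&&\text{on }\overline{\Gamma(t)}\cap\pom,\label{S4}
\end{alignat}
with $\bv=0$ and $\partial_Nu=0$ on $\pom$. Here $D\bv$ is the symmetric gradient, $\bJ=-(\rho_1-\rho_2)\nabla u$ is the diffusive mass flux, $c_0>0$ is the surface tension and $\gamma$ is the contact angle. Equations \eqref{S1}--\eqref{S2} are understood in distributions, so they contain the jump conditions on $\Gamma(t)$. The system is the sharp interface limit of the model of Abels, Garcke and Gr\"un \cite{AGG}. Setting $\bv=0$ and dropping \eqref{S2} gives the Mullins--Sekerka flow. With the capillary energy
\begin{equation}\label{energy}
E[\chi]=c_0|\nabla\chi|(\om)+c_0\cos\gamma\int_\pom\chi\dd\cH^{d-1},
\end{equation}
smooth solutions satisfy
\begin{equation}\label{identity}
\frac{\mathrm d}{\mathrm dt}\Big(E[\chi]+\frac12\int_\om\rho|\bv|^2\Big)=-\int_\om\nu|D\bv|^2-\int_\om|\nabla u|^2 .
\end{equation}

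For the Mullins--Sekerka flow, Luckhaus and Sturzenhecker \cite{LS} obtained BV solutions under the assumption that the perimeters of their approximations converge. R\"oger \cite{Ro} removed this assumption for $d\le3$ by allowing hidden boundaries, that is, sheets of the interface which cancel in the limit but still carry area. Abels and R\"oger \cite{AR} treated the coupled system with $\rho_1=\rho_2$. These works contain neither the sharp energy inequality nor a formulation of \eqref{S4}. Both were added by Hensel and Stinson \cite{HS} for the Mullins--Sekerka flow, whose solutions enjoy weak-strong uniqueness \cite{FHLS}. Abels and Poiatti \cite{AP} then extended the existence theory to \eqref{S1}--\eqref{S4}, for $d\in\{2,3\}$ and $\gamma\in(0,\pi/2]$.

A different approach is the sharp interface limit of Chen \cite{Chen} and of Abels and Lengeler \cite{AL}. It gives one potential and an energy inequality for $\gamma=\pi/2$, but only a general varifold. For $d\le3$, interior integrality and the Gibbs--Thomson law for such phase field limits are due to R\"oger and Tonegawa \cite{RT}.

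The solutions of \cite{HS,AP} have two limitations. First, \eqref{S1} holds with a kinetic potential $u$, while \eqref{S3} holds with a curvature potential $w$. The two are linked only through an energy inequality containing $\frac12|\nabla u|^2+\frac12|\nabla w|^2$. They are expected to coincide, see the discussion in \cite{SWW}, but this was shown only for smooth solutions. Second, \cite{Ro,AR,HS,AP} all rely on Sch\"atzle's compactness theorem \cite{Sch}. That theorem requires potentials bounded in $W^{1,p}$ with $p>d/2$, whereas \eqref{identity} gives $p=2$, whence $d\le3$. The dimension-free results of Bellettini and Zhang, see \cite{Zh}, assume bounds on the second fundamental form, which are not available here.

In this paper we remove both limitations. Theorem \ref{thm:main} gives global solutions with the following features.
\begin{itemize}
\item One potential $u$ appears in \eqref{S1}, \eqref{S2}, \eqref{S3} and in the energy inequality. This is new for the solution concept of \cite{HS,AP} already when $d=2,3$.
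\item The dimension is arbitrary. The interface is still an integral varifold, and \eqref{S3} holds almost everywhere on the reduced boundary.
\item The angle is arbitrary, including the endpoints $\gamma=0,\pi$.
\item The energy of the hidden boundary is at most $\eps(t)$, where $\eps$ is any prescribed positive continuous function.
\end{itemize}
The strongest statement one could hope for is the case $\eps\equiv0$, that is, unconditional existence of BV solutions. We do not prove it; see Remark \ref{rem:BV}.

Let us describe the proof. In high dimensions the area ratios of the interface need not be bounded. We control them by a Riesz potential of $|\nabla u|$, using the monotonicity computation of \cite{Sch}. A weighted Meyers--Ziemer inequality \cite{MZ,BMOPR} then bounds the curvature in $L^q$ for some $q>1$. This is too weak for the maximum principle argument by which Sch\"atzle identifies the limiting curvature. Instead we approximate each phase from inside by the solution of an obstacle problem, of the kind used in \cite{BGT} to define variational curvatures. These inner sets have multiplicity one in the limit, and we compare curvatures through Menne's locality theorem \cite{Me}.

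The two potentials are identified by an elementary observation. If $\zeta\ge0$ vanishes outside $A(t)$, then $s\mapsto\int\chi(s)\zeta$ is maximal at $s=t$, so its derivative vanishes there. It follows that $u(t)$ is determined by its trace on the reduced boundary.

The approximation combines De Giorgi's interpolation \cite{AGS}, as in \cite{HS,AP}, with an explicit advection term, as in \cite{AR}. The velocity is treated along the lines of \cite{ADG}. The hidden boundary is made small by restarting the flow, an idea used for the Euler system by Feireisl, J\"ungel and Luk\'a\v cov\'a-Medvid'ov\'a \cite[Theorem 3.1]{FJL}.

\medskip
\noindent\textbf{Structure of the paper.} Section \ref{sec:setting} fixes the notation and recalls the results we quote. The main theorems are stated in Section \ref{sec:main}, and Section \ref{sec:lemmas} contains the technical lemmas. Section \ref{sec:existence} derives the existence theorem from Theorems \ref{thm:compact} and \ref{thm:orth}, which are proved independently of it in Sections \ref{sec:compact} and \ref{sec:orth}. Appendix \ref{app} compares our solutions with those of \cite{AP}.

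\section{Functional setting and assumptions}\label{sec:setting}

We write $\|\cdot\|$ for the norm of $L^2(\om)$. The spaces $\Ls$ and $\Hs$ are the closures, in $L^2$ and in $H^1$, of the space $\Cs$ of smooth solenoidal fields with compact support in $\om$. Functions in $H^1(\om)$ are identified with their precise representatives. These are defined $\cH^{d-1}$-a.e.\ and are the $\cH^{d-1}$-a.e.\ limits of their mollifications. A sequence converging in $H^1$ has a subsequence converging $\cH^{d-1}$-a.e. See \cite[Chapter 4]{EG}.

For $\chi=\chi_A\in BV(\om;\{0,1\})$ we denote by $\partial^*A\subset\om$ the reduced boundary, by $n=\nabla\chi/|\nabla\chi|$ its inner normal, and by $P(A)=|\nabla\chi|(\om)$ the perimeter in $\om$. We use the standard theory of such sets \cite{AFP,Ma}.

We fix $\sd\in C^\infty(\R^d)$ which is positive in $\om$ and equals the signed distance near $\pom$, and we put $N=\nabla\sd$. A field $B\in C^1(\overline\om;\R^d)$ is \emph{tangential} if $B\cdot N=0$ on $\pom$. We call $q$ a \emph{trace exponent} if
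\begin{equation}\label{exponents}
1<q<\infty\ \ (d=2),\qquad 1<q\le4\ \ (d=3),\qquad 1<q<3\ \ (d=4),\qquad 1<q\le\tfrac{d+2}{d-2}\ \ (d\ge5).
\end{equation}

\subsection{Measures and varifolds}
An oriented varifold is a finite positive Radon measure $\mu$ on $\overline\om\times\mathbb S^{d-1}$. Its weight $|\mu|$ is its projection to $\overline\om$, and we set
\[
E[\mu]=|\mu|(\overline\om),\qquad \delta\mu(B)=\int\Div_sB\dd\mu(x,s),\qquad \Div_sB=(I-s\otimes s):\nabla B .
\]
We call $\mu$ \emph{integral} if the associated unoriented varifold is an integral $(d-1)$-varifold in $\R^d$. In that case $\theta_\mu$ denotes its density. If $\delta\mu$ is a measure in $\om$, its absolutely continuous part is written $-\bH_\mu|\mu|$. We use the same notation for unoriented varifolds. We quote four results.
\begin{itemize}
\item[(F1)] (Allard \cite[6.4]{Al}.) A sequence of integral varifolds in an open set, with locally uniformly bounded mass and first variation, has a subsequence converging to an integral varifold.
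\item[(F2)] (White \cite[Theorem 3.3]{Wh}, applied to boundaries.) Suppose that the varifolds in (F1) are the unit density varifolds of $\partial^*A_j$ in $\om$, and that $\chi_{A_j}\to\chi_A$ in $L^1$. Then the density of the limit is odd $\cH^{d-1}$-a.e.\ on $\partial^*A$ and even $\cH^{d-1}$-a.e.\ on $\om\setminus\partial^*A$.
\item[(F3)] (Menne \cite[Theorem 4.8]{Me}.) An integral varifold with locally bounded first variation is covered almost everywhere by countably many $C^2$ submanifolds, and its mean curvature vector agrees almost everywhere with theirs. Hence two such varifolds $V,W$ satisfy $\bH_V=\bH_W$ at $\cH^{d-1}$-almost every point of $\{\theta_V>0\}\cap\{\theta_W>0\}$.
\item[(F4)] (\cite[Theorem 21.11]{Ma}.) If $P(A)\le P(F)+L|A\triangle F|$ for some $L$ and all $F$ with $A\triangle F\Subset\om$, then $\cH^{d-1}\big((\om\cap\spt|\nabla\chi_A|)\setminus\partial^*A\big)=0$.
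\end{itemize}

\subsection{Main assumptions}
The constants $\rho_1,\rho_2,\nu_1,\nu_2,c_0$ are positive, and $\gamma\in[0,\pi]$. Replacing $(t,u,\bv,\rho)$ by $(c_0t,u/c_0,\bv/c_0,c_0\rho)$, we assume $c_0=1$. Exchanging the two fluids replaces $(\chi,u,\gamma)$ by $(1-\chi,-u,\pi-\gamma)$ and changes $E$ by a constant. For $\gamma>\pi/2$ all definitions are understood after this exchange. So from now on
\[
\beta:=\cos\gamma\in[0,1].
\]
Then $E[\chi]$ is $1-\beta$ times the perimeter of $A$ in $\om$ plus $\beta$ times its perimeter in $\R^d$. In particular $E$ is lower semicontinuous in $L^1$. The canonical varifold of $\chi$ is
\[
\mu_\chi=\mu_\chi^\om+\beta\mu_\chi^\pom,\qquad \mu_\chi^\om=|\nabla\chi|\otimes\delta_n,\qquad \mu^\pom_\chi=\chi\,\cH^{d-1}\llcorner\pom\otimes\delta_N ,
\]
and it satisfies $E[\mu_\chi]=E[\chi]$.

\section{Main results}\label{sec:main}

We first describe the interface at a fixed time. The definition follows \cite{HS,AP}.

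\begin{definition}[Admissible triples]\label{def:adm}
Let $\chi=\chi_A\in BV(\om;\{0,1\})$, $u\in H^1(\om)$, and let $\mu=\mu^\om+\beta\mu^\pom$ be an oriented varifold. The triple $(\chi,\mu,u)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] \emph{(Structure.)} The varifold $\mu^\om$ is integral, $\mu^\pom=g\,\cH^{d-1}\llcorner\pom\otimes\delta_N$ with $g\in BV(\pom;\{0,1\})$, and
\begin{equation}\label{compat}
\int s\cdot\xi(x)\dd(\mu^\om+\mu^\pom)=-\int_\om\chi\Div\xi\qquad\text{for all }\xi\in C^1(\overline\om;\R^d).
\end{equation}
\item[(A2)] \emph{(Parity.)} The density $\theta$ of $\mu^\om$ is odd a.e.\ on $\partial^*A$ and even a.e.\ on $\om\setminus\partial^*A$.
\item[(A3)] \emph{(Gibbs--Thomson law and contact angle.)} For all tangential $B$,
\begin{equation}\label{GT}
\delta\mu(B)=\int_\om\chi\Div(uB).
\end{equation}
\item[(A4)] \emph{(Pointwise Gibbs--Thomson law.)} We have $u\in L^q(|\nabla\chi|)$ for all trace exponents $q$. Moreover, $|\mu|$-almost everywhere,
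\[
\bH_\mu=u\,n\ \text{ on }\partial^*A,\qquad \bH_\mu=0\ \text{ on }\om\cap\{\theta>1\}.
\]
\item[(A5)] \emph{(Bounded first variation.)} For all $B\in C^1(\overline\om;\R^d)$,
\[
|\delta\mu(B)|\le C(\om)\Big(E[\mu]+\int|u|\dd|\nabla\chi|\Big)\|B\|_\infty .
\]
\end{enumerate}
\end{definition}

By \eqref{compat} we have $|\nabla\chi|+\chi\cH^{d-1}\llcorner\pom\le|\mu^\om|+|\mu^\pom|$. Hence, forgetting orientations, $\mu-\mu_\chi$ is a nonnegative varifold. We call it the \emph{hidden boundary}. Its mass is $E[\mu]-E[\chi]\ge0$.

\begin{definition}[Varifold solutions with a single potential]\label{def:sol}
Let $T\in(0,\infty]$, $\bv_0\in\Ls$, and $\chi_0\in BV(\om;\{0,1\})$ with $0<\int_\om\chi_0<|\om|$. We call $(\chi,(\mu_t)_t,\bv,u)$ a \emph{solution} on $[0,T)$ if the following hold.
\begin{enumerate}
\item \emph{(Regularity and initial data.)} We have $\chi(0)=\chi_0$, $\bv(0)=\bv_0$, and
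\[
\chi\in C([0,T);L^1(\om)),\quad \bv\in C_w([0,T);\Ls)\cap L^2_{loc}([0,T);\Hs),\quad u\in L^2_{loc}([0,T);H^1(\om)).
\]
\item \emph{(Interface.)} The triple $(\chi(t),\mu_t,u(t))$ is admissible for a.e.\ $t$.
\item \emph{(Mass balance.)} For all $t<T$ and $\zeta\in H^1(\om)$,
\begin{equation}\label{mass}
\int_\om(\chi(t)-\chi_0)\zeta=\int_0^t\!\!\int_\om(\chi\bv-\nabla u)\cdot\nabla\zeta .
\end{equation}
\item \emph{(Momentum balance.)} For all $t<T$ and $\bpsi\in\Cs$, with $\bJ=-(\rho_1-\rho_2)\nabla u$,
\begin{equation}\label{mom}
\int_\om\big((\rho\bv)(t)-(\rho\bv)(0)\big)\cdot\bpsi=\int_0^t\!\!\int_\om\big(\bv\otimes(\rho\bv+\bJ)\big):\nabla\bpsi-\nu D\bv:D\bpsi-\chi\nabla u\cdot\bpsi .
\end{equation}
\item \emph{(Sharp energy inequalities.)} Put $\mathcal K(t)=\frac12\int_\om(\rho|\bv|^2)(t)$ and $E[\mu_0]:=E[\chi_0]$. There is a null set $\mathcal N\subset(0,T)$ such that, for $s\in[0,T)\setminus\mathcal N$,
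\begin{alignat}{2}
E[\mu_t]+\int_s^t\!\!\int_\om|\nabla u|^2&\le E[\mu_s]+\int_s^t\!\!\int_\om\chi\bv\cdot\nabla u&\qquad&\text{for }t\in(s,T)\setminus\mathcal N,\label{E1}\\
\mathcal K(t)+\int_s^t\!\!\int_\om\nu|D\bv|^2&\le\mathcal K(s)-\int_s^t\!\!\int_\om\chi\bv\cdot\nabla u&&\text{for }t\in(s,T).\label{E2}
\end{alignat}
\end{enumerate}
\end{definition}

The sum of \eqref{E1} and \eqref{E2} is the integrated form of \eqref{identity}, as an inequality. Our main result is the following.

\begin{theorem}[Global existence]\label{thm:main}
Let $d\ge2$ and $\gamma\in[0,\pi]$, let $(\chi_0,\bv_0)$ be as in Definition \ref{def:sol}, and let $\eps:[0,\infty)\to(0,\infty)$ be continuous. Then there is a solution on $[0,\infty)$ such that
\begin{equation}\label{defect}
0\le E[\mu_t]-E[\chi(t)]\le\eps(t)\qquad\text{for a.e.\ }t>0 .
\end{equation}
The same holds for the Mullins--Sekerka flow, that is, with $\bv\equiv0$ and without \eqref{mom}, \eqref{E2}.
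\end{theorem}

\begin{remark}
For $d\in\{2,3\}$ and $\gamma\in(0,\pi/2]$, these are varifold solutions in the sense of \cite{AP} whose two potentials have the same gradient; see Appendix \ref{app}. So Theorem \ref{thm:main} contains the existence theorem of \cite{AP}.
\end{remark}

\begin{remark}[Distance from a BV solution]\label{rem:BV}
By \eqref{GT} and \eqref{defect}, the canonical varifold of $\chi(t)$ satisfies
\[
\Big|\delta\mu_{\chi(t)}(B)-\int_\om\chi(t)\Div(u(t)B)\Big|\le\sqrt{d-1}\,\eps(t)\|\nabla B\|_\infty
\]
for a.e.\ $t$ and all tangential $B$. This is the Gibbs--Thomson law of \cite{LS} up to a prescribed error. The solution depends on $\eps$, and new hidden boundary might appear in a limit $\eps\to0$. Our argument therefore does not reach $\eps\equiv0$.
\end{remark}

The proof rests on two further theorems. We call $(\chi,u)\in BV(\om;\{0,1\})\times(H^1(\om)\cap C(\overline\om))$ an \emph{almost minimizing pair} if there are $C_*,\kappa>0$ such that
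\begin{equation}\label{almost}
E[\chi]-\int_\om\chi u\le E[\chi']-\int_\om\chi'u+C_*\|\chi'-\chi\|_{L^1}^{1+\kappa}\qquad\text{for all }\chi'\in BV(\om;\{0,1\}).
\end{equation}

\begin{theorem}[Compactness in all dimensions]\label{thm:compact}
Let $d\ge2$, and let $(\chi_j,u_j)$ be almost minimizing pairs with $\sup_jE[\chi_j]<\infty$. Suppose that $\chi_j\to\chi$ in $L^1(\om)$ and $u_j\rightharpoonup u$ in $H^1(\om)$. Then a subsequence of $\mu_{\chi_j}$ converges weakly$*$ to a varifold $\mu$ such that $(\chi,\mu,u)$ is admissible.
\end{theorem}

No uniformity of $C_*$, $\kappa$ or $\|u_j\|_\infty$ in $j$ is required. Sch\"atzle's theorem covers all critical points but needs $d\le3$; the minimality \eqref{almost} comes for free in a time discretization.

\begin{theorem}[The potential is determined by its trace]\label{thm:orth}
Let $\chi(t)\in BV(\om;\{0,1\})$ for $t\in[0,T]$, let $\bv\in L^2(0,T;\Ls)$ and $u\in L^2(0,T;H^1(\om))$, and assume \eqref{mass}. Then for a.e.\ $t$, every $\phi\in H^1(\om)$ with $\phi=0$ $|\nabla\chi(t)|$-a.e.\ satisfies
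\[
\int_\om\nabla u(t)\cdot\nabla\phi=0,\qquad \int_\om\chi(t)\bv(t)\cdot\nabla\phi=0 .
\]
\end{theorem}

This uses no curvature information, so it applies to every solution in the sense of \cite{HS,AP}. We do not claim, however, that the two potentials of every such solution coincide.

\section{Technical lemmas}\label{sec:lemmas}

\subsection{Area ratios and traces}
For a finite Radon measure $\lambda$ on $\R^d$, set $M\lambda(x)=\sup_{r>0}r^{1-d}\lambda(B_r(x))$. The next inequality is known \cite{MZ,BMOPR}; we include the short proof.

\begin{lemma}\label{lem:MZ}
For compactly supported Lipschitz functions $f$ we have $\int|f|\dd\lambda\le C_d\int|\nabla f|\,M\lambda\dd x$.
\end{lemma}

\begin{proof}
Let $t>0$ be such that $O_t=\{|f|>t\}$ has finite perimeter. Each point of $O_t$ is the center of a ball $B$ with $|O_t\cap B|=|B|/2$. By Vitali's lemma there are disjoint such balls $B_i$, with radii $r_i$, for which $O_t\subset\bigcup_i5B_i$. The relative isoperimetric inequality gives $r_i^{d-1}\le C|\nabla\chi_{O_t}|(B_i)$. Also $\lambda(5B_i)\le(6r_i)^{d-1}\inf_{B_i}M\lambda$. Hence $\lambda(O_t)\le C\int M\lambda\dd|\nabla\chi_{O_t}|$. Integrate in $t$ and use the coarea formula.
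\end{proof}

Fix an open ball $U\supset\overline\om$. Let $p=\infty$ if $d\le3$, let $p<\infty$ be arbitrary if $d=4$, and let $p=\frac{2d}{d-4}$ if $d\ge5$.

\begin{lemma}\label{lem:ratio}
If $(\chi,\mu,u)$ satisfies \eqref{GT}, then $\big\|M|\mu|\big\|_{L^p(U)}\le C\big(E[\mu]+\|u\|_{H^1}\big)$.
\end{lemma}

\begin{proof}
Put
\[
a(x,r)=\int_{\om\cap B_r(x)}\big(|u|+r|\nabla u|\big),\qquad G(x)=\int_0^2r^{-d}a(x,r)\dd r .
\]
Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[1,\infty)$. Let $I_z(r)=\int\eta(|y-z|/r)\dd|\mu|(y)$. We consider two cases.
\begin{itemize}
\item If $z\in\om$ and $R\le\min\{1,\operatorname{dist}(z,\pom)\}$, we put $X(y)=y-z$.
\item If $z\in\pom$ and $R\le1$, we put $X(y)=y-z-\big((y-z)\cdot N(y)-\sd(y)\big)N(y)$.
\end{itemize}
In both cases $|X(y)-(y-z)|\le C|y-z|^2$ and $|\nabla X(y)-I|\le C|y-z|$, and $B=\eta(|y-z|/r)X$ is tangential for $r\le R$. Since $\eta'\le0$, testing \eqref{GT} with $B$ gives
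\[
(d-1-Cr)I_z(r)-(1+Cr)\,rI_z'(r)\le\delta\mu(B)\le Ca(z,r).
\]
Thus $\big(e^{C'r}r^{1-d}I_z(r)\big)'\ge-Cr^{-d}a(z,r)$, and so
\begin{equation}\label{mono}
r^{1-d}I_z(r)\le CR^{1-d}I_z(R)+C\int_r^R\varrho^{-d}a(z,\varrho)\dd\varrho\qquad(0<r\le R).
\end{equation}

We claim that for all $x\in\R^d$ and $r>0$,
\begin{equation}\label{ratio}
r^{1-d}|\mu|(B_r(x))\le C\big(E[\mu]+G(x)\big).
\end{equation}
This is clear if $r\ge\frac14$. Let $z\in\pom$ be nearest to $x$, and let $\delta=|x-z|$. If $\delta\le r<\frac14$, then $|\mu|(B_r(x))\le I_z(4r)$, and $a(z,\varrho)\le a(x,2\varrho)$ for $\varrho\ge4r$. So \eqref{ratio} follows from \eqref{mono} with $R=1$.

Finally let $r<\min\{\delta,\frac14\}$. We may assume $x\in\om$, since otherwise the ball has no mass. We already know \eqref{ratio} for the radius $R=\min\{\delta,1\}$, and this covers $r\ge R/2$. For $r<R/2$ use $|\mu|(B_r(x))\le I_x(2r)$ and \eqref{mono} with center $x$.

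It remains to bound $G$. For $d\le3$, H\"older's inequality and $H^1\subset L^6$ give $\|G\|_\infty\le C\|u\|_{H^1}$. For $d\ge4$,
\[
G(x)\le C\int_\om\Big(\frac{|u(y)|}{|x-y|^{d-1}}+\frac{|\nabla u(y)|}{|x-y|^{d-2}}\Big)\dd y .
\]
The Sobolev and Hardy--Littlewood--Sobolev inequalities now give $\|G\|_{L^p(U)}\le C\|u\|_{H^1}$.
\end{proof}

\begin{lemma}\label{lem:trace}
Let $\chi\in BV(\om;\{0,1\})$ and $f\in H^1(\om)$.
\begin{enumerate}
\item[(a)] If \eqref{GT} holds and $|\nabla\chi|\le|\mu|$, then for every trace exponent $q$,
\[
\int|f|^q\dd|\nabla\chi|\le C_q\big(E[\mu]+\|u\|_{H^1}\big)\|f\|_{H^1}^q .
\]
\item[(b)] If $\lambda$ is a Radon measure on $\om$ with $M\lambda\le L$, then $\int f^2\dd\lambda\le CL\|f\|\,\|f\|_{H^1}$.
\end{enumerate}
In case (a), and in case (b) if $|\nabla\chi|\le\lambda$, every tangential $B$ satisfies
\begin{equation}\label{gauss}
\int_\om\chi\Div(fB)=-\int fB\cdot n\dd|\nabla\chi| .
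\end{equation}
\end{lemma}

\begin{proof}
Extend $f$ to $H^1_0(U)$ by an operator that is bounded in both $L^2$ and $H^1$. The measures involved vanish on $\cH^{d-1}$-null sets, so by approximation and Fatou's lemma we may assume $f\in C_c^\infty(U)$. For (a), Lemma \ref{lem:MZ} gives
\[
\int|f|^q\dd|\nabla\chi|\le Cq\int_U|f|^{q-1}|\nabla f|\,M|\mu|\dd x .
\]
We conclude by Lemma \ref{lem:ratio} and the H\"older and Sobolev inequalities. For $d\ge3$ these require $(q-1)\frac{d-2}{2d}+\frac12+\frac1p\le1$, which is \eqref{exponents}. Part (b) is Lemma \ref{lem:MZ} for $f^2$. Formula \eqref{gauss} holds for smooth $f$, and both sides are continuous on $H^1$.
\end{proof}

\subsection{First variation up to the boundary}
The next two lemmas are variants of \cite[Proposition 5, Lemma 9]{HS}.

\begin{lemma}\label{lem:normal}
Let $\mu$ be an oriented varifold with $s=\pm N(x)$ for $\mu$-a.e.\ $(x,s)$ with $x\in\pom$. Suppose that $|\delta\mu(B)|\le L\|B\|_\infty$ for tangential $B$, and put $K=L+E[\mu]$. Then $|\delta\mu(B)|\le CK\|B\|_\infty$ for all $B\in C^1(\overline\om;\R^d)$, and
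\begin{equation}\label{flux}
\int_{\{0<\sd<t\}}\big(|N|^2-(s\cdot N)^2\big)\dd\mu\le CKt\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be smooth and nondecreasing, with $\psi(\tau)=\tau/2$ on $[0,1]$ and $\psi=1$ on $[3,\infty)$. For $\phi\in C^1(\overline\om)$ the field $B_t=\phi\,\psi(\sd/t)N$ is tangential, and
\[
\Div_sB_t=\psi(\sd/t)\Div_s(\phi N)+\phi\,\omega_t,\qquad \omega_t=t^{-1}\psi'(\sd/t)\big(|N|^2-(s\cdot N)^2\big)\ge0 .
\]
The choice $\phi=1$ gives $\int\omega_t\dd\mu\le CK$, hence \eqref{flux}. For general $\phi$, letting $t\to0$ gives $|\int_{\{x\in\om\}}\Div_s(\phi N)\dd\mu|\le CK\|\phi\|_\infty$. Over $\pom$ we have $\Div_s(\phi N)=\phi\Div_sN$. So $|\delta\mu(\phi N)|\le CK\|\phi\|_\infty$. Finally, $B-(B\cdot N)N$ is tangential for every $B$.
\end{proof}

\begin{lemma}\label{lem:mean}
If \eqref{GT} holds, $|\nabla\chi|\le|\mu|$, $E[\mu]\le L$ and $L^{-1}\le\int_\om\chi\le|\om|-L^{-1}$, then $\|u\|_{H^1}\le C_L(1+\|\nabla u\|)$.
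\end{lemma}

\begin{proof}
The functions $\chi$ in question lie in a compact subset of $L^1$ that contains no constant function. So there are finitely many $B\in C^1_c(\om;\R^d)$ such that each $\chi$ satisfies $\int\chi\Div B>1$ for one of them. The mean value $\bar u$ of $u$ satisfies
\[
\bar u\int_\om\chi\Div B=\delta\mu(B)-\int_\om\chi\Div((u-\bar u)B).
\]
Now apply Poincar\'e's inequality.
\end{proof}

\subsection{Almost minimizing pairs}
Let $\Phi_t$ be the flow of a tangential field $B$, and let $\chi_t=\chi\circ\Phi_t^{-1}$. For $f\in H^1(\om)$ and $0\le\phi\in C(\overline\om)$ we have, as $t\to0$,
\begin{equation}\label{flow}
\begin{gathered}
E[\chi_t]=E[\chi]+t\,\delta\mu_\chi(B)+o(t),\qquad \int_\om f(\chi_t-\chi)=t\int_\om\chi\Div(fB)+o(t),\\
\int_\om\phi\,|\chi_t-\chi|\le|t|\int\phi|B|\dd|\nabla\chi|+o(t).
\end{gathered}
\end{equation}
The first two formulas follow by a change of variables. For the third, a smooth function in place of $\chi$ satisfies
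\[
\int\phi|\chi_t-\chi|\le\Big|\int_0^t\!\!\int\phi\circ\Phi_\tau\,\det\nabla\Phi_\tau\,|B|\dd|\nabla\chi|\dd\tau\Big| ,
\]
and this inequality is preserved under strict convergence in $BV$.

\begin{lemma}\label{lem:wet}
Let $(\chi,u)$ be an almost minimizing pair. Then $\mu_\chi$ satisfies \eqref{GT}. If $\beta<1$, the wetted set $S_0=\{z\in\pom:\chi(z)=1\}$ has finite perimeter in $\pom$, and
\[
\Per(S_0)\le C(\om,\beta)K,\qquad K:=E[\chi]+\int|u|\dd|\nabla\chi| .
\]
\end{lemma}

\begin{proof}
Inserting $\chi'=\chi_t$ in \eqref{almost} and using \eqref{flow} gives \eqref{GT}. By \eqref{gauss}, Lemma \ref{lem:normal} applies to $\mu_\chi$ with the present $K$.

Let $\beta<1$. By \eqref{almost} there is $L$ such that $E[\chi]\le E[\chi']+L\|\chi'-\chi\|_{L^1}$ for all $\chi'$. For small $t$, put $O_t=\{x\in\om:\sd(x)<t\}$, $S_t=\{z\in\pom:\chi(z+tN(z))=1\}$, and
\[
\mathsf p(t)=|\nabla\chi|(O_t),\qquad \mathsf a(t)=\int_{O_t}\sqrt{1-(n\cdot N)^2}\dd|\nabla\chi| .
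\]
By the coarea formula on $\partial^*A$ and the slicing of sets of finite perimeter \cite[Theorem 18.11]{Ma}, the function $\mathsf a$ is absolutely continuous and $\Per(S_t)\le C\mathsf a'(t)$ for a.e.\ $t$. Slicing along the normal segments shows, for a.e.\ $t$, that
\[
\cH^{d-1}(S_\tau\triangle S_t)\le(1+Ct)\,\mathsf p(t)\qquad\text{for $\tau=0$ and for a.e.\ }\tau\in(0,t).
\]

Let $\chi'=\chi$ outside $O_t$, and $\chi'(z+\tau N(z))=\chi_{S_t}(z)$ for $0<\tau<t$. For a.e.\ $t$ this creates no jump on $\{\sd=t\}$. Moreover $|\nabla\chi'|(O_t)\le Ct\Per(S_t)$ and $\|\chi'-\chi\|_{L^1}\le Ct\,\mathsf p(t)$. Therefore
\[
0\le Ct\Per(S_t)-\mathsf p(t)+\beta(1+Ct)\mathsf p(t)+CLt\,\mathsf p(t).
\]
So there is $t_1>0$, depending on $L$, such that $(1-\beta)\mathsf p(t)\le Ct\,\mathsf a'(t)$ for a.e.\ $t<t_1$. Here $C$ does not depend on $L$. By the Cauchy--Schwarz inequality and \eqref{flux},
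\[
\mathsf a(t)^2\le CKt\,\mathsf p(t)\le C_\beta Kt^2\mathsf a'(t).
\]
Either $\mathsf a$ vanishes near $0$, or integration gives $1/\mathsf a(t)\ge(t^{-1}-t_1^{-1})/(C_\beta K)$. In both cases $\limsup_{t\to0}\mathsf a(t)/t\le C_\beta K$. Hence there are $t_k\to0$ with $S_{t_k}\to S_0$ in measure and $\limsup_k\Per(S_{t_k})\le CC_\beta K$. The claim follows by lower semicontinuity.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:existence}

We first construct a global solution, and we arrange \eqref{defect} in Section \ref{sec:restart}.

\subsection{The discrete scheme}
Let $\rho_*=\min\{\rho_1,\rho_2\}$, $[\rho]=\rho_1-\rho_2$ and $0<h<\min\{1,\rho_*/4\}$. We equip $H^1(\om)$ with the norm $\|f\|_h^2=\|\nabla f\|^2+h\|f\|^2$. Let $\|\cdot\|_{-h}$ and $(\cdot,\cdot)_{-h}$ be the dual norm and inner product, and let $R:H^1\to(H^1)'$ be the Riesz isomorphism. The small zero order term replaces the volume constraint.

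Fix a sequence $(\bpsi_i)\subset\Cs$ that is dense in $\Cs$ for the $C^1$ norm, and let $X_h=\operatorname{span}\{\bpsi_i:i\le1/h\}$. For the Mullins--Sekerka flow take $X_h=\{0\}$ instead, and ignore the momentum equation. We start from $\chi^0=\chi_0$ and the $L^2$ projection $\bv^0$ of $\bv_0$ onto $X_h$.

\subsubsection{Minimizing movement step}
Given $(\chi^k,\bv^k)$, define $b\in(H^1)'$ by $\langle b,\zeta\rangle=-\int\chi^k\bv^k\cdot\nabla\zeta$. Then $\|b\|_{-h}\le\|\bv^k\|$. For $\tau\in(0,h]$ let
\[
\varphi(\tau)=\min_{\chi\in BV(\om;\{0,1\})}\Big\{E[\chi]+\frac1{2\tau}\|\chi-\chi^k+\tau b\|_{-h}^2\Big\}.
\]
Minimizers exist by the direct method. For a minimizer $\chi_\tau$ put $w_\tau=-R^{-1}\big(\frac{\chi_\tau-\chi^k}\tau+b\big)$, that is,
\begin{equation}\label{dmass}
\int_\om\frac{\chi_\tau-\chi^k}{\tau}\,\zeta=\int_\om(\chi^k\bv^k-\nabla w_\tau)\cdot\nabla\zeta-h\int_\om w_\tau\zeta\qquad\text{for all }\zeta\in H^1(\om).
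\end{equation}
This Neumann problem has bounded data, so $w_\tau\in C(\overline\om)$. Comparison with $\chi^k$ gives
\begin{equation}\label{phi}
\varphi(\tau)=E[\chi_\tau]+\frac\tau2\|w_\tau\|_h^2\le E[\chi^k]+\frac\tau2\|\bv^k\|^2 .
\end{equation}
Expanding the square in the minimality condition, we get for every $\chi'$
\[
E[\chi_\tau]-\int_\om\chi_\tau w_\tau\le E[\chi']-\int_\om\chi'w_\tau+\frac1{2\tau}\|\chi'-\chi_\tau\|_{-h}^2 .
\]
By Sobolev's inequality there is $r<2$ such that the last term is at most
\[
C\|\chi'-\chi_\tau\|_{L^r}^2=C\|\chi'-\chi_\tau\|_{L^1}^{2/r}.
\]
Hence \emph{$(\chi_\tau,w_\tau)$ is an almost minimizing pair}.

The minimized functional equals
\[
E[\chi]+\frac1{2\tau}\|\chi-\chi^k\|_{-h}^2+(\chi-\chi^k,b)_{-h}+\frac\tau2\|b\|_{-h}^2 .
\]
It is locally Lipschitz in $\tau\in(0,h]$, uniformly in $\chi$, and so is $\varphi$. The minimizers lie in a compact subset of $L^1$ by \eqref{phi}, and the set of all pairs $(\tau,\chi_\tau)$ is closed in $(0,h]\times L^1$. By the Kuratowski--Ryll-Nardzewski theorem we may choose $\tau\mapsto\chi_\tau$ measurable.

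At a point of differentiability, $\varphi'$ equals the $\tau$-derivative of the functional at the minimizer:
\[
\varphi'(\tau)=-\frac12\|Rw_\tau+b\|_{-h}^2+\frac12\|b\|_{-h}^2=-\frac12\|w_\tau\|_h^2+\int_\om\chi^k\bv^k\cdot\nabla w_\tau .
\]
We integrate over $(\delta,h)$ and use \eqref{phi} at $\tau=\delta$. Young's inequality shows that $w_\tau$ is square integrable up to $\tau=0$, so we may let $\delta\to0$. Let $(\chi^{k+1},u^{k+1})$ be the pair $(\chi_\tau,w_\tau)$ for $\tau=h$. Then
\begin{equation}\label{dE1}
E[\chi^{k+1}]+\frac h2\|u^{k+1}\|_h^2+\frac12\int_0^h\|w_\tau\|_h^2\dd\tau\le E[\chi^k]+\int_0^h\!\!\int_\om\chi^k\bv^k\cdot\nabla w_\tau\dd\tau .
\end{equation}

\subsubsection{Fluid step}
Let $\rho^k,\nu^k$ be the density and viscosity of $\chi^k$, and put $\bm=\rho^k\bv^k-[\rho]\nabla u^{k+1}$. Since $\bv^k$ is solenoidal, \eqref{dmass} gives
\begin{equation}\label{drho}
\int_\om\bm\cdot\nabla\zeta=\int_\om\Big(\frac{\rho^{k+1}-\rho^k}h+h[\rho]u^{k+1}\Big)\zeta .
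\end{equation}
We define $\bv^{k+1}$ as the solution $\bv\in X_h$ of the linear problem
\begin{multline}\label{dmom}
\int_\om\frac{\rho^{k+1}\bv-\rho^k\bv^k}h\cdot\bpsi-(\bv\otimes\bm):\nabla\bpsi+\frac{h[\rho]}2u^{k+1}\bv\cdot\bpsi+\nu^{k+1}D\bv:D\bpsi\\
=-\int_\om\chi^{k+1}\nabla u^{k+1}\cdot\bpsi\qquad\text{for all }\bpsi\in X_h .
\end{multline}
By \eqref{drho} with $\zeta=|\bv|^2/2$, the quadratic form of this problem is
\[
\int_\om\frac{\rho^{k+1}+\rho^k}{2h}|\bv|^2+\nu^{k+1}|D\bv|^2 .
\]
It is positive definite, so there is a unique solution. Put $\mathcal K^k=\frac12\int\rho^k|\bv^k|^2$. The choice $\bpsi=\bv^{k+1}$ yields
\begin{equation}\label{dE2}
\mathcal K^{k+1}+\frac12\int_\om\rho^k|\bv^{k+1}-\bv^k|^2+h\int_\om\nu^{k+1}|D\bv^{k+1}|^2=\mathcal K^k-h\int_\om\chi^{k+1}\bv^{k+1}\cdot\nabla u^{k+1}.
\end{equation}

\subsection{Uniform estimates}
For $t\in(kh,(k+1)h]$ we set $t_h=(k+1)h$ and
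\begin{gather*}
(\chi_h,\rho_h,u_h,\bv_h)(t)=(\chi^{k+1},\rho^{k+1},u^{k+1},\bv^{k+1}),\qquad (\chi_h^-,\bv_h^-)(t)=(\chi^k,\bv^k),\\
(\tilde\chi_h,w_h)(t)=(\chi_\tau,w_\tau)\quad\text{with }\tau=t-kh .
\end{gather*}
At $t=0$ we use the discrete initial data and $t_h=0$.

Add \eqref{dE1} and \eqref{dE2}. By Young's inequality the two coupling terms are at most
\[
\frac14\int_0^h\|w_\tau\|_h^2\dd\tau+\frac h4\|u^{k+1}\|_h^2+\frac{2h}{\rho_*}(\mathcal K^k+\mathcal K^{k+1}).
\]
The discrete Gronwall lemma, Korn's inequality and \eqref{phi} give, for every $T<\infty$,
\begin{equation}\label{bounds}
\begin{gathered}
\sup_{t\le T}\big(E[\chi_h]+E[\tilde\chi_h]+\|\bv_h\|^2\big)\le C_T,\\
\int_0^T\Big(\|u_h\|_h^2+\|w_h\|_h^2+\|\nabla\bv_h\|^2+\frac1h\|\bv_h-\bv_h^-\|^2\Big)\le C_T .
\end{gathered}
\end{equation}

\subsection{Compactness as $h\to0$}\label{sec:limit}
We pass to subsequences, diagonally in $T$, without relabeling.

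\subsubsection{The phase indicator}
By \eqref{dmass}, $\|\chi_\tau-\chi^k\|_{(H^1)'}\le\tau(\|w_\tau\|_h+\|\bv^k\|)$. With \eqref{phi} and \eqref{bounds} this gives, for $s,t\le T$,
\[
\|\chi_h(t)-\chi_h(s)\|_{(H^1)'}\le C_T(|t-s|+h)^{1/2},\qquad \|\tilde\chi_h(t)-\chi_h^-(t)\|_{(H^1)'}\le C_Th^{1/2}.
\]
These indicators lie in a compact subset of $L^1$, on which the topologies of $L^1$ and $(H^1)'$ agree. By the Arzel\`a--Ascoli theorem, $\chi_h$, $\chi_h^-$ and $\tilde\chi_h$ converge in $L^1$, locally uniformly in time, to a common limit $\chi\in C([0,\infty);L^1)$.

Taking $\zeta=1$ in \eqref{dmass} gives $|\int(\chi_h(t)-\chi_0)|\le C_Th^{1/2}$, so the volume of $\chi(t)$ is constant. By Lemmas \ref{lem:wet} and \ref{lem:mean}, $u_h$ and $w_h$ are therefore bounded in $L^2(0,T;H^1)$ for small $h$. Let $u$ and $w$ be their weak limits.

\subsubsection{The velocity}
Fix $i$. By \eqref{dmom} and \eqref{bounds}, the function $t\mapsto\int\rho_h\bv_h\cdot\bpsi_i$ has increments at most $C_{T,i}(|t-s|+h)^{1/2}$ for small $h$. Hence, if $\mathbf P$ is the projection onto $\Ls$,
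\[
\mathbf P(\rho_h\bv_h)(t)\rightharpoonup\mathbf p(t)\quad\text{in $\Ls$ for every }t,
\]
with $\mathbf p$ weakly continuous. By the Lax--Milgram lemma there is a unique $\bv(t)\in\Ls$ with $\mathbf P(\rho(t)\bv(t))=\mathbf p(t)$. Since $\rho_h(t)\to\rho(t)$ boundedly and in $L^1$, every weak cluster point of $\bv_h(t)$ solves this equation. So $\bv_h(t)\rightharpoonup\bv(t)$ for every $t$. The same argument shows that $\bv$ is weakly continuous, and $\bv(0)=\bv_0$. Also $\bv_h\rightharpoonup\bv$ in $L^2(0,T;\Hs)$.

The embedding $\Ls\subset(\Hs)'$ is compact. By dominated convergence, $\mathbf P(\rho_h\bv_h)\to\mathbf p$ in $L^2(0,T;(\Hs)')$. Pairing with $\bv_h$ gives
\[
\int_0^T\!\!\int_\om\rho_h|\bv_h|^2\to\int_0^T\!\!\int_\om\rho|\bv|^2 .
\]
Hence $\bv_h\to\bv$ strongly in $L^2((0,T)\times\om)$, and by \eqref{bounds} so does $\bv_h^-$.

\subsubsection{The equations}
We sum \eqref{dmass}, with $\tau=h$, and \eqref{dmom} over $k$. The terms carrying an extra factor $h$ vanish in the limit. Each nonlinear term is the product of a strongly and a weakly convergent factor in $L^2$. We obtain \eqref{mass}, and \eqref{mom} for each $\bpsi_i$, hence for all $\bpsi\in\Cs$.

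Along a subsequence, the discrete kinetic energies converge at $s=0$ and at a.e.\ $s>0$. They are lower semicontinuous at every $t$. So \eqref{dE2} gives \eqref{E2}.

By \eqref{dE1}, the function
\[
t\mapsto E[\chi_h(t)]-\int_0^{t_h}\!\!\int_\om\chi_h^-\bv_h^-\cdot\nabla w_h
\]
is nonincreasing. It is locally bounded, uniformly in $h$, and the integral converges for every $t$. By Helly's theorem we may assume that $E[\chi_h(t)]\to e(t)$ for every $t$, with $e(0)=E[\chi_0]$. Then \eqref{dE1} yields
\begin{equation}\label{DG}
e(t)+\frac12\int_s^t\big(\|\nabla u\|^2+\|\nabla w\|^2\big)\le e(s)+\int_s^t\!\!\int_\om\chi\bv\cdot\nabla w\qquad\text{for all }0\le s<t .
\end{equation}

\subsection{The limit varifold and the traces of the potentials}
Fix $T$ and $B\in C^1_c(\om;\R^d)$, and put
\[
f_h(t)=\int_\om\chi(t)\Div(u_h(t)B),\qquad g_h(t)=\int_\om\chi(t)\Div(w_h(t)B).
\]
These converge weakly in $L^2(0,T)$ to the corresponding expressions $f,g$ for $u,w$. We claim that $f=g$ and that $f_h\to f$ in measure.

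Let $h_l,h_l'\to0$ be any two sequences taken from the chosen one. Suppose that, for some $t$, both $u_{h_l}(t)$ and $w_{h_l'}(t)$ are bounded in $H^1$. Along any subsequence on which they converge weakly, Theorem \ref{thm:compact} gives admissible triples $(\chi(t),\mu,\hat u)$ and $(\chi(t),\mu',\hat w)$. By (A4) and (F3),
\[
\hat u=\bH_\mu\cdot n=\bH_{\mu'}\cdot n=\hat w\qquad|\nabla\chi(t)|\text{-a.e.}
\]
By \eqref{gauss} it follows that $f_{h_l}(t)-g_{h_l'}(t)\to0$.

Now let $G_l$ be the set of $t<T$ with $\|u_{h_l}(t)\|_{H^1}+\|w_{h'_l}(t)\|_{H^1}\le L$. We have just shown that $\chi_{G_l}(f_{h_l}-g_{h_l'})\to0$ pointwise. The complement of $G_l$ has measure at most $C_T/L^2$, and $L$ is arbitrary. So $f_{h_l}-g_{h_l'}\to0$ in measure. As the two sequences are arbitrary, $f_h$ and $g_h$ are Cauchy in measure and have the same limit. Since they are bounded in $L^2$, this limit is their weak limit. The claim follows.

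Pass to a subsequence such that $f_h(t)\to f(t)=g(t)$ for a.e.\ $t>0$ and for all $B$ in a countable dense subset of $C_c^1(\om;\R^d)$. By Fatou's lemma, for a.e.\ $t$ a further subsequence of $u_h(t)$, depending on $t$, converges weakly in $H^1$ to some $\hat u$. Theorem \ref{thm:compact} gives an admissible triple $(\chi(t),\mu_t,\hat u)$ with $E[\mu_t]=e(t)$. For all $B\in C^1_c(\om;\R^d)$ we have
\[
\int_\om\chi(t)\Div(\hat uB)=\int_\om\chi(t)\Div(u(t)B)=\int_\om\chi(t)\Div(w(t)B).
\]
By \eqref{gauss},
\begin{equation}\label{sametrace}
\hat u=u(t)=w(t)\qquad|\nabla\chi(t)|\text{-a.e.}
\end{equation}
Again by \eqref{gauss}, admissibility depends on the potential only through its values $|\nabla\chi|$-a.e. Hence $(\chi(t),\mu_t,u(t))$ is admissible for a.e.\ $t$.

\subsection{The sharp energy inequality}
By \eqref{sametrace}, Theorem \ref{thm:orth} applies with $\phi=w(t)-u(t)$ for a.e.\ $t$. It gives
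\[
\|\nabla w\|^2=\|\nabla u\|^2+\|\nabla(w-u)\|^2\ge\|\nabla u\|^2,\qquad \int_\om\chi\bv\cdot\nabla w=\int_\om\chi\bv\cdot\nabla u .
\]
So \eqref{DG} implies \eqref{E1}. We have constructed a solution on $[0,\infty)$ for arbitrary data.

\subsection{Smallness of the hidden boundary}\label{sec:restart}
Call a solution \emph{good} if \eqref{defect} holds a.e.\ on its interval of definition.

\emph{Step 1. Every solution is good for a short time.} Consider a solution starting at time $T$ from data $(\chi_T,\bv_T)$. As $t\downarrow T$ outside a null set, \eqref{E1} gives $E[\mu_t]\le E[\chi_T]+o(1)$. Lower semicontinuity gives $E[\chi(t)]\ge E[\chi_T]-o(1)$. Since $\eps$ is continuous and $\eps(T)>0$, the solution is good on some interval $[T,T+\tau)$.

\emph{Step 2. A good solution on $[0,T)$, $T<\infty$, has a good extension to a longer interval.} The sum of \eqref{E1} and \eqref{E2} bounds the energies and the total dissipation on $[0,T)$. With Lemma \ref{lem:mean} we get $u\in L^2(0,T;H^1)$. By \eqref{mass}, \eqref{mom} and the arguments of Section \ref{sec:limit}, there are limits $\chi(t)\to\chi_T$ in $L^1$ and $\bv(t)\rightharpoonup\bv_T$ in $\Ls$ as $t\uparrow T$. The limit $\chi_T$ belongs to $BV(\om;\{0,1\})$ and has the same volume as $\chi_0$.

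We continue with a solution starting from $(\chi_T,\bv_T)$. The identities \eqref{mass} and \eqref{mom} are additive in time. By lower semicontinuity and $E[\chi(t)]\le E[\mu_t]$, inequalities \eqref{E1} and \eqref{E2} hold up to $t=T$, with the energies of $(\chi_T,\bv_T)$ on the left. They can therefore be added to those of the new solution. So the concatenation is a solution, and by Step 1 it is good beyond $T$.

\emph{Step 3. Conclusion.} By Step 1 there is a good solution on some finite interval $[0,T_1)$. Given a good solution on $[0,T_l)$, let $L_l$ be the supremum of all $\ell\le1$ such that it has a good extension to $[0,T_l+\ell)$. Choose a good extension with $T_l+L_l/2\le T_{l+1}<\infty$. The union of these is a good solution on $[0,T_\infty)$, where $T_\infty=\lim T_l$.

If $T_\infty<\infty$, then $L_l\to0$. But Step 2 extends the union to some interval $[0,T_\infty+\tau)$, so $L_l\ge\min\{1,\tau\}$ for all $l$. Hence $T_\infty=\infty$, and Theorem \ref{thm:main} is proved.\qed

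\section{Proof of Theorem \ref{thm:compact}}\label{sec:compact}

\subsection{The limit varifold}
Write $\chi_j=\chi_{A_j}$, $\chi=\chi_A$ and $\mu_j=\mu_{\chi_j}$. By Lemma \ref{lem:wet}, each $\mu_j$ satisfies \eqref{GT}. By Lemma \ref{lem:trace},
\begin{equation}\label{C0}
P(A_j)+\int|u_j|\dd|\nabla\chi_j|\le C_0
\end{equation}
with $C_0$ independent of $j$. By \eqref{gauss} and Lemma \ref{lem:normal}, the first variations $\delta\mu_j$ are uniformly bounded as measures on $\R^d$.

If $\beta=1$, then $\mu_j$ is integral. By (F1) a subsequence converges to an integral varifold $\mu$, and we put $\mu^\om=\mu$, $g=0$.

If $\beta<1$, Lemma \ref{lem:wet} bounds the traces of $\chi_j$ in $BV(\pom)$. So a subsequence of the traces converges in $L^1(\pom)$ to some $g\in BV(\pom;\{0,1\})$. The same bound controls $\delta\mu^\pom_{\chi_j}$, by the divergence theorem on $\pom$, and hence also $\delta\mu^\om_{\chi_j}$. By (F1) a subsequence of $\mu^\om_{\chi_j}$ converges to an integral varifold $\mu^\om$.

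In both cases $\mu_j\rightharpoonup\mu=\mu^\om+\beta\mu^\pom$. Identity \eqref{compat} is the limit of the Gauss--Green formula for $\chi_j$, which proves (A1). Property (A2) is (F2), and \eqref{GT} passes to the limit. Lemma \ref{lem:trace} gives the integrability in (A4). Lemma \ref{lem:normal} gives (A5), because an integral varifold is tangent to $\pom$ almost everywhere on $\pom$.

By \eqref{GT} and \eqref{gauss}, $\delta\mu=-un|\nabla\chi|$ in $\om$. Thus
\begin{equation}\label{Htheta}
\bH_\mu=\frac u\theta\,n\ \text{ on }\partial^*A,\qquad \bH_\mu=0\ \text{ on }\om\setminus\partial^*A .
\end{equation}
We shall prove that
\begin{equation}\label{onesided}
\bH_\mu\cdot n\ge u\qquad\cH^{d-1}\text{-a.e.\ on }\partial^*A .
\end{equation}
The proof uses \eqref{almost} only for competitors that agree with $\chi_j$ near $\pom$. It therefore applies also to $(1-\chi_j,-u_j)$, which gives the opposite inequality. Then \eqref{Htheta} shows that $\bH_\mu=un$ and $(\theta-1)u=0$ on $\partial^*A$. This completes (A4), so it remains to prove \eqref{onesided}.

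\subsection{An obstacle problem}
Fix $\Lambda\in\mathbb N$. Let $D_j$ minimize $P(D)-\Lambda|D|$ among all $D\subset A_j$. Let $W_j$ be the unit density varifold of $\partial^*D_j$ in $\om$. We write $\lambda_j=|\nabla\chi_{D_j}|$ for its weight and $n_j$ for the inner normal of $D_j$. Comparison with $A_j$ gives
\begin{equation}\label{close}
P(D_j)+\Lambda|A_j\setminus D_j|\le C_0 .
\end{equation}

Let $\phi$ be Lipschitz with $0\le\phi\le1$. The superlevel sets of $(1-\phi)\chi_{D_j}$ are competitors, so the coarea formula gives
\[
P(D_j)\le\int(1-\phi)\dd\lambda_j+\int_{D_j}\big(|\nabla\phi|+\Lambda\phi\big).
\]
By homogeneity,
\begin{equation}\label{inward}
\int\phi\dd\lambda_j\le\int_{D_j}\big(|\nabla\phi|+\Lambda\phi\big)\qquad\text{for all Lipschitz }\phi\ge0 .
\end{equation}
Choosing cutoff functions shows that $M\lambda_j\le C\Lambda$. So Lemma \ref{lem:trace}(b) applies to $\lambda_j$, uniformly in $j$.

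We next estimate the curvature of $D_j$. Put
\[
m_j=\min\{u_j,\Lambda\},\qquad a_j=\tfrac12(\Lambda+m_j),\qquad b_j=\tfrac12(\Lambda-m_j)\ge0 .
\]
Let $F\triangle D_j\Subset\om$. We use the submodularity of the perimeter, the minimality of $D_j$ against $F\cap A_j$, and \eqref{almost} for $A_j$ against $F\cup A_j$. This gives
\begin{align*}
P(F)-P(D_j)&\ge\big(P(F\cap A_j)-P(D_j)\big)+\big(P(F\cup A_j)-P(A_j)\big)\\
&\ge\Lambda|(F\setminus D_j)\cap A_j|-\Lambda|D_j\setminus F|+\int_{F\setminus A_j}u_j-C_*|F\setminus A_j|^{1+\kappa}\\
&\ge\int_\om a_j(\chi_F-\chi_{D_j})-\int_\om b_j|\chi_F-\chi_{D_j}|-C_*|F\triangle D_j|^{1+\kappa}.
\end{align*}
Let $F$ be the image of $D_j$ under the flow of $\pm B$, with $B\in C^1_c(\om;\R^d)$. By \eqref{flow},
\begin{equation}\label{curvj}
\Big|\delta W_j(B)-\int_{D_j}\Div(a_jB)\Big|\le\int b_j|B|\dd\lambda_j .
\end{equation}
By \eqref{gauss}, this means that $\delta W_j=-\bH_{W_j}\lambda_j$ and
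\begin{equation}\label{curvj2}
|\bH_{W_j}-a_jn_j|\le b_j\qquad\lambda_j\text{-a.e.}
\end{equation}

\subsection{The limit of the obstacle problems}
By \eqref{curvj2} and Lemma \ref{lem:trace}(b), the first variations of $W_j$ are bounded in $\om$, uniformly in $j$. Along a subsequence, $D_j\to D=D^\Lambda\subset A$ in measure, and by (F1), $W_j\to W=W^\Lambda$ with $W$ integral. Moreover $|\nabla\chi_D|\le|W|$ and $M|W|\le C\Lambda$. Put $Z_\Lambda=\{x\in\om:\theta_W(x)>0\}$.

The functions $a_j,b_j$ converge weakly in $H^1$ and strongly in $L^2$ to the corresponding functions $a,b$ of $u$. For $\tilde b\in C^\infty(\overline\om)$, Lemma \ref{lem:trace}(b) gives
\[
\limsup_j\int|b_j-\tilde b|^2\dd\lambda_j+\int|b-\tilde b|^2\dd|W|\le C\Lambda\,\|b-\tilde b\|\Big(\sup_j\|b_j\|_{H^1}+\|\tilde b\|_{H^1}\Big).
\]
Letting $\tilde b\to b$ in $H^1$, we see that $\int b_j|B|\dd\lambda_j\to\int b|B|\dd|W|$. So \eqref{curvj} passes to the limit, and by \eqref{gauss},
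\[
\Big|\delta W(B)+\int aB\cdot n_D\dd|\nabla\chi_D|\Big|\le\int b|B|\dd|W| ,
\]
where $n_D$ is the inner normal of $D$. Consequently
\begin{equation}\label{curvW}
\bH_W\cdot n_D\ge a-b=\min\{u,\Lambda\}\qquad\cH^{d-1}\text{-a.e.\ on }\partial^*D\cap\{\theta_W=1\}.
\end{equation}

We claim that $\cH^{d-1}$-almost every $x\in\partial^*A\cap Z_\Lambda$ satisfies
\begin{equation}\label{unit}
x\in\partial^*D,\qquad n_D(x)=n(x),\qquad\theta_W(x)=1 .
\end{equation}
At almost every such $x$, the blow-ups of $|W|$ converge to $\theta_W(x)\cH^{d-1}\llcorner n(x)^\perp$. Since $D\subset A$, Federer's theorem leaves two possibilities at almost every such $x$. Either $D$ has density zero at $x$, or $x\in\partial^*D$ with $n_D(x)=n(x)$. So the blow-ups of $D$ converge to a set $D_\infty$ which is either empty or the half-space $\{y\cdot n(x)>0\}$.

Passing to the limit in \eqref{inward}, and then blowing up at $x$, we get
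\[
\theta_W(x)\int_{n(x)^\perp}\phi\dd\cH^{d-1}\le\int_{D_\infty}|\nabla\phi|
\]
for all compactly supported Lipschitz $\phi\ge0$. As $\theta_W(x)\ge1$, the set $D_\infty$ is not empty. Now take $\phi(y)=\psi(y')(1-|y\cdot n(x)|/\eta)_+$, where $y'$ is the projection of $y$ onto $n(x)^\perp$, and let $\eta\to0$. This gives $\theta_W(x)\le1$ and proves \eqref{unit}.

Combining \eqref{curvW}, \eqref{unit} and (F3), we obtain
\begin{equation}\label{onZ}
\bH_\mu\cdot n\ge\min\{u,\Lambda\}\qquad\cH^{d-1}\text{-a.e.\ on }\partial^*A\cap Z_\Lambda .
\end{equation}

\subsection{The contact sets exhaust the interface}
Let $\Sigma_j=\om\cap\spt|\nabla\chi_j|$ and $\omega_j=\lambda_j\llcorner\Sigma_j$. By \eqref{almost} and (F4), $\omega_j\le|\nabla\chi_j|$.

Outside $\Sigma_j$ the function $\chi_j$ is locally constant. There $D_j$ is locally either empty or an unconstrained minimizer, so $\bH_{W_j}=\Lambda n_j$. On $\Sigma_j$, \eqref{curvj2} gives $|\Lambda n_j-\bH_{W_j}|\le2b_j\le\Lambda+|u_j|$. For $B\in C^1_c(\om;\R^d)$ we therefore have
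\[
\Lambda\int B\cdot n_j\dd\lambda_j=-\delta W_j(B)+\int(\Lambda n_j-\bH_{W_j})\cdot B\dd\omega_j .
\]
By \eqref{C0} and \eqref{close},
\[
\Big|\int_{D_j}\Div B\Big|\le\int|B|\dd\omega_j+\frac{C\|B\|_{C^1}}\Lambda ,
\]
with $C$ independent of $j$ and $\Lambda$. Any weak$*$ limit of $\omega_j$ in $\om$ is bounded both by $|W^\Lambda|$ and by $|\mu|$, hence by $|\mu|\llcorner Z_\Lambda$. Fix $\Lambda_0$ and put $Z=\bigcup_{\Lambda\ge\Lambda_0}Z_\Lambda$. For $\Lambda\ge\Lambda_0$ we get
\[
\Big|\int_{D^\Lambda}\Div B\Big|\le\int_Z|B|\dd|\mu|+\frac{C\|B\|_{C^1}}\Lambda .
\]
By \eqref{close}, $|A\setminus D^\Lambda|\le C_0/\Lambda$. Letting $\Lambda\to\infty$ gives $|\nabla\chi|\le|\mu|\llcorner Z$.

Since $\Lambda_0$ is arbitrary, $\cH^{d-1}$-almost every point of $\partial^*A$ lies in $Z_\Lambda$ for arbitrarily large $\Lambda$. So \eqref{onZ} implies \eqref{onesided}, and the proof is complete.\qed

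\section{Proof of Theorem \ref{thm:orth}}\label{sec:orth}

Let $t\in(0,T)$ be a Lebesgue point of $s\mapsto(\chi\bv-\nabla u)(s)\in L^2(\om;\R^d)$, and write $\chi(t)=\chi_A$. By \eqref{mass}, for every $\zeta\in H^1(\om)$ the function $F_\zeta(s)=\int_\om\chi(s)\zeta$ is differentiable at $t$, and
\[
F_\zeta'(t)=\int_A\bv(t)\cdot\nabla\zeta-\int_\om\nabla u(t)\cdot\nabla\zeta .
\]
Let $\zeta\ge0$. We consider two cases.
\begin{itemize}
\item If $\zeta=0$ a.e.\ outside $A$, then $F_\zeta(s)\le\int_\om\zeta=F_\zeta(t)$ for all $s$. Moreover $\int_A\bv\cdot\nabla\zeta=\int_\om\bv\cdot\nabla\zeta=0$.
\item If $\zeta=0$ a.e.\ in $A$, then $F_\zeta(s)\ge0=F_\zeta(t)$ for all $s$. Moreover $\int_A\bv\cdot\nabla\zeta=0$.
\end{itemize}
In both cases $t$ is an interior extremum of $F_\zeta$, so $F_\zeta'(t)=0$. Hence
\begin{equation}\label{fermat}
\int_A\bv(t)\cdot\nabla\zeta=0=\int_\om\nabla u(t)\cdot\nabla\zeta .
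\end{equation}

Now let $\phi\in H^1(\om)$ vanish $|\nabla\chi_A|$-a.e. Splitting $\phi$ into its positive and negative parts and truncating, we may assume that $\phi$ is nonnegative and bounded. For $B\in C_c^1(\om;\R^d)$ and mollifications $\phi_\eta$ of $\phi$, dominated convergence gives
\[
\int_A\Div(\phi B)=-\lim_{\eta\to0}\int\phi_\eta B\cdot n\dd|\nabla\chi_A|=0 .
\]
Thus $\nabla(\chi_A\phi)=\chi_A\nabla\phi$, and both $\chi_A\phi$ and $(1-\chi_A)\phi$ belong to $H^1(\om)$. Apply \eqref{fermat} to these two functions and add the results.\qed

\appendix
\section{Comparison with the solutions of Abels and Poiatti}\label{app}

Let $d\in\{2,3\}$ and $\gamma\in(0,\pi/2]$, and take a solution in the sense of Definition \ref{def:sol}. We check that it is a varifold solution in the sense of \cite[Section 3]{AP}, with curvature potential $u$ and kinetic potential $u-\bar u$. Here $\bar u$ is the spatial mean of $u$.

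\emph{Admissibility.} The required structure of the varifolds is (A1), and the relation between $|\nabla\chi|$ and the density is (A2). The other compatibility conditions follow from \eqref{compat}: take total variations, then take $\xi$ tangential, then take $\xi\cdot N=\cos\gamma$ on $\pom$. The conditions on the mean curvature and on the first variation are (A3)--(A5). The map $t\mapsto E[\mu_t]$ is measurable by \eqref{E1}.

\emph{The potentials.} The regularity $\chi\in H^1(0,T;H^{-1}_{(0)})$ follows from \eqref{mass}. The bound $\|u\|_{H^1}\le C(1+\|\nabla u\|)$ is Lemma \ref{lem:mean}.

It is also required in \cite{AP} that $u-\bar u\in\mathcal G_{\chi(t)}$. By the definition of that space, this means that $\int\nabla u\cdot\nabla\phi=0$ for every $\phi\in H^1$ such that $\int\phi\,B\cdot n\dd|\nabla\chi|=0$ for all tangential $B$ with $\int B\cdot n\dd|\nabla\chi|=0$. For such a $\phi$, the first of these two linear functionals of $B$ vanishes on the kernel of the second, so it is a multiple of it. Hence $\phi$ is constant $|\nabla\chi|$-a.e., and Theorem \ref{thm:orth} gives the required identity.

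\emph{Equations and energy inequalities.} Identities \eqref{mass} and \eqref{mom} extend to time-dependent test functions in the usual way. For $d\le3$, all terms in \eqref{mom} are continuous in $\bpsi$ with respect to the $W^{1,3}$ norm. The closure of $\Cs$ in that norm contains the domain of the Stokes operator, which is the test space used in \cite{AP}. Finally, since the two potentials have the same gradient, the energy inequalities of \cite{AP} are exactly \eqref{E1} and \eqref{E2}.

\end{document}
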